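\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage[english]{babel}
\usepackage{amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\holo}{\mathcal{O}}
\newcommand{\mult}{\mathcal{M}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\lie}{\mathfrak{L}}
\DeclareMathOperator{\aut}{Aut}

\title{Runge Tubes around Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Runge tube around a closed submanifold is an embedding of its normal bundle onto a Runge domain which extends the inclusion. Forstneri\v{c} and Wold constructed such tubes around algebraic submanifolds of $\CC^n$ of codimension at least two and left codimension one open. We show that every smooth hypersurface $uv=p(z)$ in $\CC^n$, $n\geq 3$, has a Runge tube, which is the basin of attraction of a finite composition of overshears. This covers all connected smooth quadrics in these dimensions.

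For an arbitrary smooth principal hypersurface in a Stein manifold, we give a necessary and sufficient condition for its product with some Euclidean space to have a Runge tube.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{History}
The basin of an attracting fixed point of a holomorphic automorphism of $\CC^n$ is a Runge domain biholomorphic to $\CC^n$, see Rosay and Rudin \cite{RR}. One may view it as an embedding of the whole normal bundle of a point. The corresponding question for submanifolds of positive dimension took much longer. Even the existence of a Runge copy of $\CC^\ast\times\CC$ in $\CC^2$ was established only by Bracci, Raissy and Stens{\o}nes \cite{BRS}, who found it as a parabolic Fatou component.

Forstneri\v{c} and Wold \cite{FW} then gave a general construction, based on the theory of Anders\'en--Lempert \cite{AL} and Forstneri\v{c}--Rosay \cite{FR}. If $A$ is a closed submanifold of positive codimension in a Stein manifold with Varolin's density property \cite{Var01}, then the inclusion of $A$ can be \emph{approximated} by Runge embeddings of its normal bundle. For recent work on Runge embeddings into such manifolds we refer to Gorai and Paul \cite{GP}.

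The approximation moves the zero section. It is a more delicate problem to keep it in place, i.e., to find a Runge embedding
\begin{equation}\label{eq-tube}
\Psi\colon N_A\hookrightarrow \CC^n \quad\text{with}\quad \Psi|_A=\mathrm{id}_A
\end{equation}
of the normal bundle $N_A$. Forstneri\v{c} and Wold achieved this for algebraic submanifolds of codimension at least two. The restriction comes from the relative Anders\'en--Lempert theory of Kaliman and Kutzschebauch \cite{KKcrit}, see also \cite{KLL}. In codimension one, relative results are available in special situations, such as that of a hyperplane \cite{Var01} or those treated by Huang, Kutzschebauch and Rong \cite{HKR}. No general existence theorem can hold there. The punctured fibres of \eqref{eq-tube} give entire curves in $\CC^n\setminus A$, whereas the complement of a hypersurface may be hyperbolic, even if $A\cong\CC$ (Buzzard and Forn{\ae}ss \cite{BF}). Thus it remained to find out which hypersurfaces admit an embedding \eqref{eq-tube}. The simplest case, the hyperbola $\{uv=1\}\subset\CC^2$, is posed as a problem in \cite{FW}.

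\subsection{The results}
We give two answers in codimension one.

The first concerns the hypersurfaces
\[
A=\{(u,v,z)\in\CC\times\CC\times\CC^{n-2} \,:\, uv=p(z)\},\qquad n\geq3,
\]
where $p$ is any entire function for which $A$ is smooth. Their own automorphism groups were studied by Kaliman and Kutzschebauch \cite{KKhyper}. They include the complex spheres, the Danielewski surfaces, $\mathrm{SL}_2(\CC)\subset\CC^4$, and the product of the hyperbola with a line. We prove that each of them has a Runge tube (Theorem \ref{thm-main}), and deduce that a smooth quadric in $\CC^n$, $n\geq3$, has one if and only if it is connected (Corollary \ref{cor-quadrics}). The tube is the basin of a single automorphism which fixes $A$ pointwise. The idea is that a defining function which is affine along a complete vector field gives rise to overshears fixing $A$. Their normal derivatives multiply under composition, so the problem becomes a linear one, and it can be solved exactly. We also obtain the relative density property for these hypersurfaces (Theorem \ref{thm-density}).

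The second answer concerns an arbitrary smooth principal hypersurface $A$ in a Stein manifold $X$. A tube around $A\times\CC^N$ projects to a submersive family of entire curves in $X$, each of which meets $A$ exactly once. We show that, for large $N$, this necessary condition is sufficient (Theorem \ref{thm-stable}). Hence neither injectivity nor the Runge property imposes a further restriction on cylinders.

We do not decide the case of the hyperbola in $\CC^2$ itself. Our construction needs one more variable, and with this variable the tube is the basin of an explicit commutator, see Examples \ref{ex-cyl}.

Section \ref{sec-def} fixes the terminology. In Section \ref{sec-crit} we pass from automorphisms to tubes and derive a first criterion. Section \ref{sec-uv} treats the hypersurfaces $uv=p(z)$, and Section \ref{sec-stable} contains the characterization for cylinders. We close with some open problems.

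\section{Definitions}\label{sec-def}

Throughout, $X$ is a Stein manifold and $A=\{h=0\}\neq\emptyset$, where $h\in\holo(X)$ and $dh$ has no zero on $A$. Every smooth closed hypersurface in $\CC^n$ is of this form. The normal bundle of $A$ is then trivial. We write $\aut(X,A)$ for the group of holomorphic automorphisms mapping $A$ onto itself, and $\aut_A(X)$ for the normal subgroup of those which fix $A$ pointwise.

\begin{definition}
A \emph{tube} around $A$ is an injective holomorphic map $\Psi\colon A\times\CC\to X$ with $\Psi(a,0)=a$ for all $a\in A$. Its image $\Omega$ is open. We call $\Psi$ a \emph{Runge tube} if the restrictions of functions in $\holo(X)$ are dense in $\holo(\Omega)$.
\end{definition}

\begin{definition}
For $\Phi\in\aut_A(X)$, the quotient $(h\circ\Phi)/h$ is a nowhere vanishing holomorphic function on $X$. Its restriction $\mu(\Phi)$ to $A$ is the \emph{multiplier} of $\Phi$. We put
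\[
\mult(A)=\{f\in\holo(A) \,:\, e^f=\mu(\Phi)\text{ for some }\Phi\in\aut_A(X)\}.
\]
We say that $A$ is \emph{attracting} if some $\Phi\in\aut_A(X)$ has a constant multiplier $\lambda$ with $0<|\lambda|<1$.
\end{definition}

\begin{lemma}\label{lem-mult}
The set $\mult(A)$ is an additive subgroup of $\holo(A)$. If $f\in\mult(A)$ and $\alpha\in\aut(X,A)$, then $f\circ\alpha\in\mult(A)$.
\end{lemma}

\begin{proof}
The number $\mu(\Phi)(a)$ is the scalar by which $d_a\Phi$ acts on the line $T_aX/T_aA$. By the chain rule, $\mu(\Phi\circ\Phi')=\mu(\Phi)\mu(\Phi')$ and $\mu(\alpha^{-1}\circ\Phi\circ\alpha)=\mu(\Phi)\circ\alpha$.
\end{proof}

\begin{definition}
Let $\Theta$ be a $\CC$-complete holomorphic vector field on $X$, and let $f\in\holo(X)$ satisfy $\Theta^2f=0$. Then $f\Theta$, as well as each of its flow maps, is called an \emph{overshear} of $\Theta$.
\end{definition}

Overshears are complete (Varolin \cite{Var99}). If $\varphi_t$ is the flow of $\Theta$, then the flow of $f\Theta$ is
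\begin{equation}\label{eq-flow}
x\mapsto\varphi_{\sigma(t,x)}(x),\qquad \sigma(t,x)=f(x)\,\frac{e^{t\,\Theta f(x)}-1}{\Theta f(x)},
\end{equation}
where the quotient is understood as an entire function of $t$ and $\Theta f(x)$; see \cite[Lemma 3.3]{AK}.

\begin{lemma}\label{lem-overshear}
Let $\Theta$ be complete with $\Theta^2h=0$, and let $g\in\holo(X)$ satisfy $\Theta g=0$. Then $(g\cdot\Theta h)|_A\in\mult(A)$.
\end{lemma}

\begin{proof}
The field $gh\Theta$ is an overshear which vanishes on $A$. Let $\Phi$ be its time-$1$ map. Since $h\circ\varphi_\sigma=h+\sigma\,\Theta h$, formula \eqref{eq-flow} gives $h\circ\Phi=e^{g\,\Theta h}\,h$.
\end{proof}

\section{Attracting hypersurfaces and a criterion}\label{sec-crit}

The linearization in the next proposition is the method of Koenigs. For submanifolds of fixed points it goes back to Nishimura \cite{Nis}. We include the proof since we also need the Runge property.

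\begin{proposition}\label{prop-basin}
Let $\Phi\in\aut_A(X)$ have a constant multiplier $\lambda$ with $0<|\lambda|<1$, and let
\[
\Omega=\{x\in X \,:\, \Phi^k(x)\text{ converges to a point of }A\}.
\]
Then there is a Runge tube $\Psi$ around $A$ with image $\Omega$ such that $\Phi(\Psi(a,t))=\Psi(a,\lambda t)$.
\end{proposition}

\begin{proof}
Fix $\kappa$ with $\kappa^2<|\lambda|<\kappa<1$. Take local coordinates $(\xi,h)$ centred at a point of $A$. On a small polydisc $\{|\xi|\leq2\varepsilon,\ |h|\leq2\varepsilon\}$ we have
\[
|\xi\circ\Phi-\xi|\leq C|h|,\qquad |h\circ\Phi-\lambda h|\leq C|h|^2.
\]
Choose $0<\eta\leq\varepsilon$ with $|\lambda|+C\eta\leq\kappa$ and $C\eta\leq(1-\kappa)\varepsilon$. By induction, the orbit of every point of $U=\{|\xi|<\varepsilon,\ |h|<\eta\}$ stays in the polydisc, and on $U$ we have
\begin{gather*}
|h\circ\Phi^k|\leq\kappa^k|h|,\qquad |\xi\circ\Phi^{k+1}-\xi\circ\Phi^k|\leq C\kappa^k|h|,\\
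|\lambda^{-k-1}h\circ\Phi^{k+1}-\lambda^{-k}h\circ\Phi^k|\leq C|\lambda|^{-k-1}\kappa^{2k}|h|^2 .
\end{gather*}
Every orbit in $\Omega$ enters such a set $U$. Hence $\Omega$ is an open neighbourhood of $A$, and the limits
\[
\rho=\lim_{k\to\infty}\Phi^k\colon\Omega\to A,\qquad \tau=\lim_{k\to\infty}\lambda^{-k}\,h\circ\Phi^k\colon\Omega\to\CC
\]
exist locally uniformly. They satisfy $\rho\circ\Phi=\rho$ and $\tau\circ\Phi=\lambda\tau$. Moreover, $\rho|_A=\mathrm{id}$ and $\tau=h+O(h^2)$, so $(\rho,\tau)$ is biholomorphic near every point of $A$.

If $x$ and $x'$ have the same image $(a,t)$ under $(\rho,\tau)$, then $\Phi^k(x)$ and $\Phi^k(x')$ both tend to $a$ and have the same image. They coincide for large $k$, and so $x=x'$. Given any $(a,t)\in A\times\CC$, the point $(a,\lambda^kt)$ is the image of some $y\in\Omega$ for large $k$, and then $(a,t)$ is the image of $\Phi^{-k}(y)$. Thus $(\rho,\tau)\colon\Omega\to A\times\CC$ is biholomorphic. Let $\Psi$ be its inverse.

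Now let $K\subset\Omega$ be compact. The $\holo(X)$-hull of $\rho(K)$ is a compact subset of $A$, so it has a compact $\holo(X)$-convex neighbourhood $L\subset\Omega$. For large $k$ we have $\Phi^k(K)\subset L$. Hence $K$ lies in the $\holo(X)$-convex set $\Phi^{-k}(L)\subset\Omega$. By the Oka--Weil theorem, $\Omega$ is Runge.
\end{proof}

\begin{remark}
If $X=\CC^n$ and $A$ is connected, then $\Omega$ is a full connected component of the open set on which the iterates of $\Phi$ are locally bounded. Indeed, by Vitali's theorem the iterates converge on the component containing $\Omega$, and the limit takes its values in $A$ by the identity theorem.
\end{remark}

\begin{proposition}\label{prop-cyl}
Let $\Theta_1,\dots,\Theta_k$ be complete holomorphic vector fields on $X$ such that $\Theta_j^2h=0$ for all $j$, and such that $\Theta_1h,\dots,\Theta_kh$ have no common zero on $A$. Then $A\times\CC$ is attracting in $X\times\CC$. In particular, it has a Runge tube.
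\end{proposition}

\begin{proof}
Let $z$ be the coordinate on the last factor, and regard the $\Theta_j$ as fields on $X\times\CC$. By Lemma \ref{lem-overshear}, $z\,\Theta_jh\in\mult(A\times\CC)$. For $g\in\holo(X)$, the shear $(x,z)\mapsto(x,z+g(x))$ preserves $A\times\CC$. By Lemma \ref{lem-mult},
\[
g\,\Theta_jh=(z+g)\,\Theta_jh-z\,\Theta_jh\in\mult(A\times\CC).
\]
By Cartan's Theorem B, every constant is of the form $\sum_jg_j\,\Theta_jh$ on $A$ with $g_j\in\holo(X)$. So $\mult(A\times\CC)$ contains the constants, and Proposition \ref{prop-basin} applies.
\end{proof}

\begin{examples}\label{ex-cyl}\hfill
\begin{enumerate}
\item The criterion applies, with $\Theta_j=\partial/\partial z_j$, to every polynomial $h$ on $\CC^n$ which has degree at most one in each variable and has no critical point on its zero set. Examples are $z_1\cdots z_n-1$ and $\det-1$ on a space of square matrices.
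\item For the hyperbola the construction gives an explicit map. Put
\begin{align*}
\sigma(u,v,z)&=\Bigl(u+(uv-1)\,\frac{2^{-vz}-1}{v},\ v,\ z\Bigr),\\
\alpha(u,v,z)&=(u,\ v,\ z+u).
\end{align*}
The commutator $\sigma^{-1}\circ\alpha^{-1}\circ\sigma\circ\alpha$ fixes $\{uv=1\}\subset\CC^3$ pointwise and has the multiplier $2^{vz}\cdot2^{-v(z+u)}=1/2$. Its basin is a Runge tube around $\{uv=1\}$.
\end{enumerate}
\end{examples}

\section{The hypersurfaces $uv=p(z)$}\label{sec-uv}

In this section $X=\CC^n$ with $n\geq3$ and coordinates $(u,v,z_1,\dots,z_{n-2})$. We fix $p\in\holo(\CC^{n-2})$ such that $p$ and $dp$ have no common zero, and put
\[
h=uv-p(z),\qquad A=\{h=0\},\qquad \partial_i=\frac{\partial}{\partial z_i}.
\]
The assumption on $p$ says precisely that $dh$ has no zero on $A$. It implies $p\not\equiv0$, so the set $A\cap\{u\neq0\}$ is dense in $A$.

We shall use the complete vector fields
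\[
\theta_i=u\,\partial_i+(\partial_ip)\,\frac{\partial}{\partial v},\qquad i=1,\dots,n-2,
\]
which annihilate $h$. The time-$1$ maps of $\theta_i$ and of its overshear $z_i\theta_i$ are both of the form
\begin{equation}\label{eq-lift}
\widehat T(u,v,z)=\Bigl(u,\ v+\frac{p(T_uz)-p(z)}{u},\ T_uz\Bigr).
\end{equation}
Here $T_u$ is the time-$u$ map of the field $\xi=\partial_i$, respectively $\xi=z_i\partial_i$, on $\CC^{n-2}$.

\begin{theorem}\label{thm-main}
We have $\mult(A)=\holo(A)$. In particular, $A$ is attracting and has a Runge tube, which is the basin of a finite composition of overshears.
\end{theorem}

\begin{proof}
Write $\mult=\mult(A)$. Lemma \ref{lem-overshear}, applied to $\partial/\partial u$ and to $\partial/\partial v$, shows that
\begin{equation}\label{eq-first}
v\,g(v,z)\in\mult\quad\text{and}\quad u\,g(u,z)\in\mult\qquad\text{for all }g\in\holo(\CC^{n-1}).
\end{equation}

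Let $f\in\holo(\CC^{n-2})$ and let $\widehat T$ be one of the maps \eqref{eq-lift}. On $A\cap\{u\neq0\}$ we have $v=p(z)/u$ and $v\circ\widehat T=p(T_uz)/u$. Therefore
\[
(vf)\circ\widehat T-vf=\frac{(pf)(T_uz)-(pf)(z)}{u}=\xi(pf)+u\,g(u,z)
\]
with an entire function $g$. By continuity the outer terms agree on all of $A$. The left-hand side belongs to $\mult$ by \eqref{eq-first} and Lemma \ref{lem-mult}, and so does $u\,g(u,z)$. We conclude that
\begin{equation}\label{eq-second}
\partial_i(pf)\in\mult\quad\text{and}\quad z_i\,\partial_i(pf)\in\mult\qquad\text{for all }f\in\holo(\CC^{n-2}).
\end{equation}
Applying \eqref{eq-second} to $z_1f$ and to $f$, we get
\[
pf=\partial_1(p\,z_1f)-z_1\,\partial_1(pf)\in\mult .
\]
Since $f$ is arbitrary, it follows that also
\[
(\partial_ip)\,f=\partial_i(pf)-p\,\partial_if\in\mult .
\]
Thus $\mult$ contains the ideal of $\holo(\CC^{n-2})$ generated by $p$ and its partial derivatives. These functions have no common zero, so by Theorem B the ideal is all of $\holo(\CC^{n-2})$.

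Finally, every holomorphic function on $A$ is the restriction of an entire function $F$. We expand $F$ in powers of $u$ and $v$, and sort the monomials $u^jv^k$ according to the sign of $j-k$. This gives
\[
F=F_0(uv,z)+u\,F_+(u,uv,z)+v\,F_-(v,uv,z)
\]
with entire functions $F_0$, $F_+$, $F_-$. On $A$ we may replace $uv$ by $p(z)$, and then each of the three terms lies in $\mult$.

All automorphisms used in the proof are overshears, and only finitely many of them enter. The last assertion follows from Proposition \ref{prop-basin}.
\end{proof}

\begin{corollary}\label{cor-quadrics}
A smooth quadric hypersurface in $\CC^n$, $n\geq3$, has a Runge tube if and only if it is connected.
\end{corollary}

\begin{proof}
In suitable affine coordinates the quadric is given by $x_1^2+\dots+x_r^2=1$ or by $x_1^2+\dots+x_r^2=x_{r+1}$. If $r\geq2$, we put $u=x_1+\sqrt{-1}\,x_2$ and $v=x_1-\sqrt{-1}\,x_2$ and apply Theorem \ref{thm-main}. The quadric $x_1^2=x_2$ is mapped onto a hyperplane by a shear.

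There remains the disconnected quadric $x_1^2=1$. Suppose that $\Psi$ is a tube around it and that $x_1(a)=1$. Then the entire function $t\mapsto x_1(\Psi(a,t))$ omits the value $-1$ and takes the value $1$ exactly once. This contradicts Picard's theorem.
\end{proof}

The next result is not needed for the tubes. It shows that the Anders\'en--Lempert theory relative to these hypersurfaces is as rich as it can be. The bracket identity in its proof is the one behind the compatible pairs of Kaliman and Kutzschebauch \cite{KKcrit}.

\begin{theorem}\label{thm-density}
The Lie algebra generated by the complete holomorphic vector fields on $\CC^n$ which vanish on $A$ is dense in the Lie algebra of all holomorphic vector fields which vanish on $A$.
\end{theorem}

\begin{proof}
Let $\lie$ be the closure of the first Lie algebra, and let $M$ be the set of holomorphic vector fields $V$ with $\holo(\CC^n)\cdot hV\subset\lie$. Then $M$ is a closed $\holo(\CC^n)$-module. Both $\lie$ and $M$ are invariant under $\aut(\CC^n,A)$. Being closed, they are also invariant under brackets with complete fields tangent to $A$.

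Put $D=h\,\partial/\partial u$, and let $f\in\CC[u]$ and $g\in\CC[v,z]$. The overshears $gD$ and $z_1gD$ of $\partial/\partial u$ belong to $\lie$. The overshears $f\theta_1$ and $z_1f\theta_1$ are complete and tangent to $A$. Since $\theta_1z_1=u$ and $Dz_1=0$, we obtain
\[
[f\theta_1,\,z_1gD]-[z_1f\theta_1,\,gD]=fg\,uD\in\lie .
\]
The products $fg$ span all polynomials. Hence $u\,\partial/\partial u\in M$, and by symmetry $v\,\partial/\partial v\in M$. Moreover, $[\theta_i,\,u\,\partial/\partial u]=-u\,\partial_i\in M$. So $M$ spans the tangent space at every point with $uv\neq0$.

We claim that every orbit of $\aut(\CC^n,A)$ contains such a point. Outside $A$ this is seen by following the flows of $h\,\partial/\partial u$ and $h\,\partial/\partial v$. At a point of $A$ with $u=v=0$, some $\partial_ip$ is nonzero, and the flow of $\theta_i$ makes $v$ nonzero. Exchanging $u$ and $v$ if necessary, we may therefore assume that $u\neq0$. The flows of the $\theta_i$ now move $z$ to any prescribed position. We choose one with $p(z)\neq0$, and the claim follows.

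Thus $M$ spans every tangent space. Near a given closed ball, any holomorphic vector field is then a combination of finitely many elements of $M$ with holomorphic coefficients, by Theorem B. Approximating the coefficients by polynomials, we see that $M$ contains all holomorphic vector fields. Every field vanishing on $A$ is of the form $hV$, and so it belongs to $\lie$.
\end{proof}

\section{Tubes around cylinders}\label{sec-stable}

We return to a general Stein manifold $X$ and $A=\{h=0\}$.

\begin{theorem}\label{thm-stable}
The following conditions are equivalent.
\begin{enumerate}
\item For all sufficiently large $N$, the hypersurface $A\times\CC^N$ has a Runge tube in $X\times\CC^N$.
\item For some $N\geq0$, the hypersurface $A\times\CC^N$ has a tube in $X\times\CC^N$.
\item For some $m\geq0$, there is a holomorphic submersion
\[
s\colon A\times\CC^m\times\CC\to X
\]
such that $s(a,w,0)=a$, and $s(a,w,t)\notin A$ whenever $t\neq0$.
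\end{enumerate}
If \textup{(3)} holds and $X$ is a closed submanifold of $\CC^q$, then \textup{(1)} holds for all $N\geq m+q+1$.
\end{theorem}

Clearly (1) implies (2). If $\Psi$ is a tube as in (2), then its composition with the projection to $X$ satisfies (3) with $m=N$, because $\Psi$ is an open embedding. It remains to deduce (1) from (3).

As in \cite{FW}, we shrink the fibres of a normal bundle and undo the shrinking by automorphisms. However, we do not shrink towards the hypersurface. We shrink towards a graph over $s$, which crosses the hypersurface and has large codimension. All the automorphisms can then be taken to act in the fibres of $X\times\CC^N\to X$, where the Anders\'en--Lempert theory with parameters \cite{Kut} is available.

Assume (3) and let $X\subset\CC^q$. It suffices to treat $N=m+r$ with $r=q+1$. Put
\begin{align*}
E&=A\times\CC^m\times\CC, & E_0&=A\times\CC^m\times\{0\}=s^{-1}(A),\\
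\EE&=E\times\CC^r, & \EE_0&=E_0\times\CC^r,\\
Y&=X\times\CC^m\times\CC^r, & Y_0&=A\times\CC^m\times\CC^r .
\end{align*}
We identify $\EE_0$ with $Y_0$, so that $\EE=Y_0\times\CC$. A holomorphic map $\EE\to Y$ is called \emph{admissible} if its first component is $(e,\zeta)\mapsto s(e)$ and if it is the identity on $\EE_0$. We are looking for an injective admissible map with Runge image.

\begin{lemma}\label{lem-model}
There is an admissible map $\Lambda\colon\EE\to Y$ which is locally biholomorphic at every point of $E\times\{0\}$ and restricts to a proper embedding of $E\times\{0\}$.
\end{lemma}

\begin{proof}
Define $g\colon E\to\CC^m\times\CC\times\CC^q=\CC^N$ by
\[
g(a,w,t)=\bigl(w,\ t,\ a-s(a,w,t)\bigr).
\]
The coordinates $(a,w,t)$ are linear functions of $(s,g)$. Hence $(s,g)\colon E\to Y$ is a proper embedding. On $E_0$ we have $g=(w,0)$.

Since $s$ is a submersion, $\ker ds$ is a subbundle of $TE$ of rank $m$. The differential $dg$ maps it isomorphically onto a subbundle $T$ of $E\times\CC^N$. Along $E_0$, the kernel of $ds$ is spanned by the $w$-directions, so that $T=\CC^m\times\{0\}$ there. Thus the inclusion $B_0\colon\CC^r\to\CC^N$, $B_0\zeta=(0,\zeta)$, trivializes the quotient bundle $Q=(E\times\CC^N)/T$ over $E_0$.

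As $E=E_0\times\CC$ is Stein, $Q$ is holomorphically trivial by the Oka--Grauert principle. After changing a trivialization by a map $E_0\to\mathrm{GL}_r(\CC)$, pulled back to $E$, we may assume that it agrees with the given one over $E_0$. Lift it to a holomorphic map $B_1\colon E\to\mathrm{Hom}(\CC^r,\CC^N)$. Over $E_0$, the difference $B_1-B_0$ is a section of $\mathrm{Hom}(\CC^r,T)$. Extend this section to $E$ by Theorem B and subtract it from $B_1$. The resulting map $B$ equals $B_0$ on $E_0$, and $\CC^N=T_e\oplus B(e)\CC^r$ for all $e\in E$. The map
\[
\Lambda(e,\zeta)=\bigl(s(e),\ g(e)+B(e)\zeta\bigr)
\]
has the required properties.
\end{proof}

For $0<c\leq1$, let $\delta_c$ denote multiplication of the last factor $\CC^r$ by $c$, both on $\EE$ and on $Y$. The maps
\[
\Lambda_c=\delta_c^{-1}\circ\Lambda\circ\delta_c
\]
are again admissible. Exhaust $E$ by compact $\holo(E)$-convex sets $L_j\subset L_{j+1}^\circ$, and put $K_j=L_j\times\{|\zeta|\leq j\}\subset\EE$.

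\begin{lemma}\label{lem-convex}
There is a decreasing sequence $c_j>0$ such that, for all $0<c\leq c_j$, the map $\Lambda_c$ is biholomorphic in a neighbourhood of $K_{j+1}$ and $\Lambda_c(K_{j+1})$ is $\holo(Y)$-convex.
\end{lemma}

\begin{proof}
By Lemma \ref{lem-model}, $\Lambda$ is biholomorphic on a neighbourhood $W$ of $L_{j+1}\times\{0\}$, and the image of $L_{j+1}\times\{0\}$ is $\holo(Y)$-convex. Choose a compact $\holo(Y)$-convex neighbourhood $C\subset\Lambda(W)$ of this image. For all small $c$, the $\holo(\EE)$-convex set $K=\delta_c(K_{j+1})$ lies in $W$ and satisfies $\Lambda(K)\subset C$. The hull of $\Lambda(K)$ is then contained in $C$.

Any point of $C\setminus\Lambda(K)$ is separated from $\Lambda(K)$ by a function $f\circ(\Lambda|_W)^{-1}$ with $f\in\holo(\EE)$. By the Oka--Weil theorem on $C$, it is also separated by a function in $\holo(Y)$. So $\Lambda(K)$ is $\holo(Y)$-convex, and so is its image under $\delta_c^{-1}$.
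\end{proof}

Let $G$ be the group of automorphisms of $Y$ which commute with the projection to $X$ and fix $Y_0$ pointwise. Composition with an element of $G$ preserves admissibility.

\begin{lemma}\label{lem-AL}
For every $j$, the map $\Lambda_{c_j}$ is a uniform limit on $K_j$ of maps $\beta\circ\Lambda_{c_{j+1}}$ with $\beta\in G$.
\end{lemma}

\begin{proof}
For $c\in[c_{j+1},c_j]$, consider the holomorphic vector field
\[
V_c=\frac{\partial\Lambda_c}{\partial c}\circ\Lambda_c^{-1}
\]
in a neighbourhood of $\Lambda_c(K_{j+1})$. It depends smoothly on $c$. The curves $c\mapsto\Lambda_c(x)$ with $x\in K_j$ are its integral curves, and they stay in the interior of $\Lambda_c(K_{j+1})$.

Since all $\Lambda_c$ are admissible, $V_c$ is tangent to the fibres of $Y\to X$. It also vanishes on $Y_0$, because $\Lambda_c^{-1}(Y_0)=\EE_0$ and $\Lambda_c$ is independent of $c$ there. Thus $V_c=hW_c$ with a holomorphic field $W_c$ tangent to the fibres.

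By Lemma \ref{lem-convex} and the Oka--Weil theorem, $W_c$ is a uniform limit on $\Lambda_c(K_{j+1})$ of finite sums of fields $fP$, where $f\in\holo(X)$ and $P$ is a polynomial vector field on $\CC^N$. As $N\geq2$, every polynomial vector field on $\CC^N$ is a finite sum of complete ones, by Anders\'en and Lempert \cite{AL}; see also \cite[Section 4.9]{For}. So we may assume that each $P$ is complete, with flow $\varphi^P_t$. Then $hfP$ is complete as well, and its flow
\[
(x,y)\mapsto\bigl(x,\ \varphi^P_{t\,h(x)f(x)}(y)\bigr)
\]
lies in $G$.

We conclude as in the proof of the Anders\'en--Lempert theorem \cite[Sections 4.8 and 4.9]{For}. Subdivide $[c_{j+1},c_j]$ finely, and replace $V_c$ on each subinterval by an approximating sum of fields $hfP$ which is independent of $c$. Then approximate the flow of each sum by a composition of flows of its summands. The resulting $\beta\in G$ approximates $\Lambda_{c_j}\circ\Lambda_{c_{j+1}}^{-1}$ on $\Lambda_{c_{j+1}}(K_j)$.
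\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-stable}]
Fix a proper embedding $J\colon\EE\to\CC^d$. We construct admissible maps $\Psi_j=\alpha_j\circ\Lambda_{c_j}$ with $\alpha_j\in G$, and holomorphic maps $F_j\colon Y\to\CC^d$, such that
\begin{enumerate}
\item[(a)] $|\Psi_{j+1}-\Psi_j|<2^{-j}$ on $K_j$,
\item[(b)] $|F_i\circ\Psi_j-J|<2^{-i}$ on $K_i$ for all $i\leq j$.
\end{enumerate}

Start with $\alpha_1=\mathrm{id}$. Suppose that $\Psi_j$ and $F_1,\dots,F_{j-1}$ have been found and that (b) holds for $i<j$. By Lemma \ref{lem-convex}, $\Psi_j$ is biholomorphic near $K_{j+1}$ and $\Psi_j(K_{j+1})$ is $\holo(Y)$-convex. Applying the Oka--Weil theorem to $J\circ\Psi_j^{-1}$, we obtain $F_j$ satisfying (b) for $i=j$. By Lemma \ref{lem-AL}, we can choose $\beta\in G$ such that
\[
\Psi_{j+1}=\alpha_j\circ\beta\circ\Lambda_{c_{j+1}}
\]
is as close to $\Psi_j$ on $K_j$ as we wish. In particular we can achieve (a) and preserve the finitely many strict inequalities (b).

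By (a), the $\Psi_j$ converge locally uniformly to an admissible map $\Psi\colon\EE\to Y$. By (b), $F_i\circ\Psi\to J$ locally uniformly on $\EE$. Since $J$ is injective, so is $\Psi$. Hence $\Psi$ is a tube around $Y_0$. Every $f\in\holo(\EE)$ has the form $\tilde f\circ J$ with $\tilde f$ entire, and then $(\tilde f\circ F_i)\circ\Psi\to f$. Therefore the image of $\Psi$ is Runge in $Y$.
\end{proof}

\begin{examples}\hfill
\begin{enumerate}
\item If $X\setminus A$ contains no nonconstant entire curve, then no cylinder $A\times\CC^N$ has a tube. Otherwise $t\mapsto s(a,0,e^t)$ would be such a curve.
\item Let $A=\{x^ky^l=1\}\subset\CC^2$ with $k,l\geq1$. Then some cylinder over $A$ has a Runge tube if and only if $k=1$ or $l=1$, and in that case $A\times\CC$ has one.

Indeed, for $l=1$ Proposition \ref{prop-cyl} applies with $\Theta_1=\partial/\partial y$, and the case $k=1$ is symmetric. Let $k,l\geq2$ and suppose that $s$ exists. The entire function $f(t)=(x^ky^l)(s(a,0,t))$ has only multiple zeros. It takes the value $1$ only at $t=0$, and it does so simply because $s$ is a submersion. If $f$ is a polynomial, then it has degree one, which is absurd. If $f$ is transcendental, then the truncated defects at $\infty$, $1$ and $0$ are at least $1$, $1$ and $1/2$. This contradicts Nevanlinna's defect relation.
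\end{enumerate}
\end{examples}

\section{Open problems}

The proof of Theorem \ref{thm-main} produces the constant multipliers by moving the variable $z$. In the plane this variable is absent. The overshears in \eqref{eq-first} then yield only those functions on the hyperbola whose Laurent series have no constant term. So our results leave the original question of Forstneri\v{c} and Wold \cite{FW} undecided.

\begin{problem}
Does the hyperbola $\{uv=1\}\subset\CC^2$ have a Runge tube?
\end{problem}

For a hypersurface of degree $d$ whose projective closure is smooth and transverse to the hyperplane at infinity, the complement is of logarithmic general type exactly when $d>n$. Corollary \ref{cor-quadrics} suggests the following question for the remaining degrees.

\begin{problem}
Let $A\subset\CC^n$ be such a hypersurface with $3\leq d\leq n$. Does $A$ satisfy condition \textup{(3)} of Theorem \ref{thm-stable}?
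\end{problem}

The tubes of Sections \ref{sec-crit} and \ref{sec-uv} are basins of a single automorphism and require at most one additional variable. Those of Section \ref{sec-stable} are limits, and the number of additional variables grows with the dimension.

\begin{problem}
Suppose that $A$ satisfies the conditions of Theorem \ref{thm-stable}. Does $A\times\CC$ already have a Runge tube? Is $A\times\CC^N$ attracting for some $N$?
\end{problem}

\end{document}
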